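\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\nh}[1]{\lVert #1 \rVert}
\newcommand{\nl}[2][2]{\lvert #2 \rvert_{#1}}
\newcommand{\spl}[2]{( #1 \,|\, #2 )}
\newcommand{\sph}[2]{\langle #1 \,|\, #2 \rangle}
\newcommand{\malf}{\boldsymbol{\alpha}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Ball}{\mathcal{B}}
\newcommand{\Sph}{\mathcal{S}}
\newcommand{\Rz}{\mathcal{R}}
\newcommand{\one}{\mathbf{1}}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\title[Normalized Dirac solutions with arbitrary coupling]{Normalized solutions for a nonlinear Dirac equation with arbitrary coupling constant}
\author{Claude}
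\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study stationary solutions of the nonlinear Dirac equation in $\R^3$ with unit $L^2$ norm and frequency $\omega\in(0,m)$. For the interaction
\[
F(\Psi)=a\abs{(\Psi,\gamma^0\Psi)}^{\frac\alpha2}+b\abs{(\Psi,\gamma^1\gamma^2\gamma^3\Psi)}^{\frac\alpha2}
\]
we find infinitely many of them for every $\alpha\in(2,\frac{10}3)$, every $a>0$ and every $b\ge0$. This removes the smallness condition from a theorem of Coti Zelati and Nolasco and enlarges their range $\alpha\le\frac83$. The result holds for a class of rotation invariant nonlinearities with no growth restriction. Without symmetry we obtain one solution for small coupling.

The exponent $\frac{10}3$ is optimal: for $F(\Psi)=a\abs{\Psi}^\alpha$, bounded normalized solutions exist for all $a>0$ if and only if $\alpha<\frac{10}3$.
\end{abstract}

\maketitle

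\section{Introduction}

A self-interacting spinor field $\Psi\colon\R\times\R^3\to\CC^4$ of mass $m>0$ is modelled by
\[
i\partial_t\Psi=H\Psi-\gamma\nabla F(\Psi),\qquad H=-i\malf\cdot\nabla+m\beta .
\]
Here $\gamma>0$ is the coupling constant and, in terms of the Pauli matrices $\sigma_k$,
\[
\beta=\gamma^0=\begin{pmatrix}I&0\\0&-I\end{pmatrix},\quad
\alpha_k=\beta\gamma^k=\begin{pmatrix}0&\sigma_k\\ \sigma_k&0\end{pmatrix},\quad
\Sigma_k=\begin{pmatrix}\sigma_k&0\\0&\sigma_k\end{pmatrix}.
\]
The matrix $\beta'=\gamma^1\gamma^2\gamma^3=\left(\begin{smallmatrix}0&-iI\\ iI&0\end{smallmatrix}\right)$ is Hermitian and anticommutes with $\beta$ and with the $\alpha_k$. The main examples are the Soler type interaction (see \cite{Ra})
\begin{equation}\label{eq:soler}
F(\phi)=a\abs{(\phi,\beta\phi)}^{\frac\alpha2}+b\abs{(\phi,\beta'\phi)}^{\frac\alpha2},\qquad a>0,\ b\ge0,\ \alpha>2,
\end{equation}
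and the pure power
\begin{equation}\label{eq:power}
F(\phi)=\abs{\phi}^\alpha,\qquad\alpha>2 .
\end{equation}
When $F$ is invariant under changes of phase, a standing wave $e^{-i\omega t}\psi(x)$ of total probability one corresponds to a solution of
\begin{equation}\label{eq:main}
\begin{cases}
H\psi-\omega\psi=\gamma\nabla F(\psi),\\
\int_{\R^3}\abs{\psi}^2=1,
\end{cases}
\end{equation}
where $\omega$ is one of the unknowns.

If $\omega\in(0,m)$ is given and the $L^2$ norm is free, solutions have been obtained by shooting methods in \cite{CV,BCDM} and by variational methods by Esteban and S\'er\'e \cite{ES}. For the normalized problem, Coti Zelati and Nolasco \cite{CZN} proved existence for nonlinearities modelled on \eqref{eq:soler} and \eqref{eq:power}, when $\alpha\in(2,\frac83]$ and $\gamma$ is small. They use a reduction on the unit sphere of $L^2$ of the kind introduced by Buffoni and Jeanjean \cite{BJ}; see also \cite{No}.

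Nonlinearities which vanish as $\abs{x}\to\infty$ are studied in \cite{DYZ,BGHY}, and \cite{BGHY} contains a multiplicity result for small $L^2$ norm. The papers \cite{CDGW,CDG} deal with power nonlinearities when the speed of light is large, which for $\alpha<\frac{10}3$ amounts to taking $\gamma$ small. Wang and Chang \cite{WC1,WC2} treat singular decaying weights, again for small $L^2$ norm.

For \eqref{eq:soler} with $b=0$ and $\alpha<6$, Boussa\"id and Comech \cite{BC}, following Ounaies \cite{Ou}, construct a branch of solutions with $\omega$ close to $m$. After rescaling, it solves \eqref{eq:main} for small $\gamma$ if $\alpha<\frac{10}3$, and for large $\gamma$ if $\alpha>\frac{10}3$. Their radial ansatz is not compatible with $b>0$.

We show that no condition on $\gamma$ is needed below the exponent $\frac{10}3$. Write $\phi=(\phi^u,\phi^l)\in\CC^2\times\CC^2$ and $\phi\cdot\varphi=\Re(\phi,\varphi)$. We assume that $F\in C^1(\CC^4,\R)$, $F(0)=0$, and:
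\begin{itemize}
\item[(F1)] $\nabla F(\phi)=o(\abs\phi)$ as $\phi\to0$, and for every $\epsilon>0$ the function $F(\phi)+\frac\epsilon2\abs\phi^2$ is convex in some ball centred at $0$;
\item[(F2)] in a neighbourhood of $0$ we have $\nabla F(\phi)\cdot\phi\ge2F(\phi)\ge0$, and the first inequality is strict where $F(\phi)>0$;
\item[(F3)] for some $\delta>0$, $F(\phi)\abs\phi^{-10/3}\to+\infty$ as $\phi\to0$ with $\abs{\phi^l}\le\delta\abs{\phi^u}$.
\end{itemize}
To reach all values of $\gamma$ we also use invariance under changes of phase and rotations about one axis:
\begin{itemize}
\item[(F4)] $F(e^{is}e^{it\Sigma_3}\phi)=F(\phi)$ for all $s,t\in\R$ and $\phi\in\CC^4$.
\end{itemize}

\begin{rem}
Conditions (F1)--(F3) only concern $F$ near the origin. They follow from the hypotheses (H1), (H3), (H4) of \cite{CZN}, that is: $F\in C^2$, $\nabla F(0)=0$, $D^2F(0)=0$, $\nabla F(\phi)\cdot\phi\ge\alpha F(\phi)\ge0$, and $F(\phi)\ge c\abs{(\phi,\beta\phi)}^{\alpha/2}$ near $0$. Any $\alpha\in(2,\frac{10}3)$ is allowed here. The growth conditions (H2), (H5), (H6) of that paper are not needed.
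\end{rem}

\begin{rem}
Both \eqref{eq:soler} and \eqref{eq:power} satisfy (F1)--(F4) when $\alpha\in(2,\frac{10}3)$, although \eqref{eq:soler} is not of class $C^2$. Only the convexity in (F1) for \eqref{eq:soler} needs a comment. For $\abs t\le\rho^2$ the function $\abs t^{\alpha/2}$ is the supremum of its tangent lines, whose slopes are bounded by $c=\frac\alpha2\rho^{\alpha-2}$. Hence $\abs{(\phi,\beta\phi)}^{\alpha/2}+c\abs\phi^2$ is a supremum of convex functions in $\abs\phi\le\rho$. The same holds with $\beta'$.
\end{rem}

Let $(r,\theta,z)$ be cylindrical coordinates. We say that $\psi$ has \emph{angular momentum} $j\in\mathbb Z+\frac12$ if, for some $\CC^4$-valued function $f$,
\begin{equation}\label{eq:ansatz}
\psi(r,\theta,z)=e^{i\theta(j-\Sigma_3/2)}f(r,z).
\end{equation}

\begin{thm}\label{thm:main}
Let $m>0$ and let $F$ satisfy \textup{(F1)--(F3)}.
\begin{itemize}
\item[(i)] There is $\gamma_1>0$ such that, for all $\gamma\in(0,\gamma_1]$, problem \eqref{eq:main} has a solution with $\omega\in(0,m)$ and $\psi\in H^1\cap L^\infty(\R^3,\CC^4)$.
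\item[(ii)] Assume also \textup{(F4)}, and let $\gamma>0$ be arbitrary. For every $j\in\mathbb Z+\frac12$ with $\abs j$ large enough (for every $j$, if $\gamma\le\gamma_1$), problem \eqref{eq:main} has a solution with $\omega_j\in(0,m)$ and $\psi_j\in H^1\cap L^\infty(\R^3,\CC^4)$ of angular momentum $j$. Moreover $\nh{\psi_j}_{L^\infty}\to0$ and $\omega_j\to m$ as $\abs j\to\infty$.
\end{itemize}
\end{thm}

In particular, for \eqref{eq:soler} and \eqref{eq:power} with $\alpha\in(2,\frac{10}3)$ and any $\gamma>0$, there are infinitely many normalized solutions which are distinct modulo translations, rotations and phases. We know of no earlier existence result for \eqref{eq:main} valid for all $\gamma$. The next theorem shows that the range of exponents cannot be enlarged.

\begin{thm}\label{thm:sharp}
Let $m>0$ and $\alpha\ge\frac{10}3$.
\begin{itemize}
\item[(i)] Let $F$ be given by \eqref{eq:power}. For $\gamma$ small enough, \eqref{eq:main} has no bounded solution with $\omega\in(0,m)$.
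\item[(ii)] Let $F$ be given by \eqref{eq:soler} with $\alpha\le4$. For $\gamma$ small enough, independently of $j$, \eqref{eq:main} has no bounded solution of the form \eqref{eq:ansatz} with $\omega\in(0,m)$.
\item[(iii)] Let $F$ be given by \eqref{eq:soler} or \eqref{eq:power} with $\frac{10}3<\alpha<6$. For all $\gamma$ large enough, \eqref{eq:main} has a bounded solution of angular momentum $\frac12$ with $\omega\in(0,m)$.
\end{itemize}
\end{thm}

Parts (ii) and (iii) include the cubic model $\alpha=4$. Part (iii) adapts the perturbation argument of \cite{Ou,BC}, and for \eqref{eq:soler} with $b=0$ it follows from \cite{BC}. We do not know whether solutions exist for all $\gamma$ when (F4) fails. Nor do we know whether Theorem \ref{thm:sharp}(ii) holds without symmetry or for $\alpha>4$. We do not compare $\gamma_1$ with the explicit threshold of \cite{CZN}.

To prove Theorem \ref{thm:main} we modify $F$ outside a small ball, so that $\gamma\nabla F$ grows linearly with a small constant. A truncation followed by an $L^\infty$ estimate is also used in \cite{WC2}, for small $L^2$ norm. We solve the modified problem by the min-max scheme of \cite{CZN}, adapted to $C^1$ nonlinearities, and by concentration compactness \cite{Li}. It remains to show that the solution takes values in the small ball. This is the role of the angular momentum: a function of the form \eqref{eq:ansatz}, bounded in $H^1$, is spread over a large ring when $\abs j$ is large, and so its $L^4$ norm is small. The ansatz itself is classical; see \cite{Ab} for the Maxwell--Dirac system and \cite{BBBS} for scalar vortices of prescribed charge.

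\section{Notation and preliminary results}

We write $\nl[p]{u}$ for the norm of $L^p(\R^3)$ and $\spl uv=\int u\cdot v$. All spaces are regarded as real. On $H^{1/2}(\R^3,\CC^4)$ we use the scalar product and norm
\[
\sph uv=\int\sqrt{\abs\xi^2+m^2}\;\hat u\cdot\hat v\,d\xi,\qquad\nh u^2=\sph uu\ge m\nl u^2 .
\]
This space embeds in $L^p$ for $2\le p\le3$, and compactly in $L^2_{\mathrm{loc}}$. The operator $H$ is self-adjoint with domain $H^1$, and $H^2=-\Delta+m^2$ (see \cite{Th}). Its positive and negative spectral projectors $\Lambda_\pm$ are orthogonal for both scalar products, and its quadratic form is $\nh{\Lambda_+\psi}^2-\nh{\Lambda_-\psi}^2$.

The functions \eqref{eq:ansatz} are the fixed points of the circle action
\begin{equation}\label{eq:action}
\psi\mapsto e^{-it(j-\Sigma_3/2)}\psi(r,\theta+t,z),
\end{equation}
which is unitary and commutes with $H$. We denote by $X_j$ the closed subspace that they form in $H^{1/2}$.

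The following are axially symmetric versions of the inequalities of Ladyzhenskaya and Sobolev.

\begin{lem}\label{lem:axial}
Let $f=f(r,z)\in L^2(\R^3)$ be real valued. Whenever the norms on the right are finite,
\begin{gather}
\nl[4]f^4\le C\nl f\,\nl{f/r}\,\nl{\nabla f}^2,\label{eq:lady}\\
\nl f+\nl[3]{r^{1/2}f}\le C\nl[6/5]{\nabla f}.\label{eq:sob}
\end{gather}
\end{lem}

\begin{proof}
Let $g=g(r,z)\ge0$ be compactly supported and in $W^{1,1}(\R^3)$, and let $\mu\ge-1$, $\nu\in\R$. Almost everywhere,
\[
r^{\mu+1}g(r,z)\le\int_0^\infty s^{\mu+1}\abs{\partial_rg(s,z)}\,ds,\qquad
r^{\nu+1}g(r,z)\le\int_\R r^{\nu+1}\abs{\partial_zg(r,s)}\,ds .
\]
Multiplying and integrating in $dr\,dz$ gives
\[
\int_{\R^3}r^{\mu+\nu+1}g^2\le C\int_{\R^3}r^\mu\abs{\nabla g}\int_{\R^3}r^\nu\abs{\nabla g}.
\]
By approximation we may take $f$ compactly supported, and also smooth in \eqref{eq:sob}. The choice $g=f^2$, $\mu=0$, $\nu=-1$ gives \eqref{eq:lady}. The choice $g=\abs f^{3/2}$, $\mu=\nu=\frac14$ and H\"older's inequality give $\nl[3]{r^{1/2}f}^3\le C\nl[3]{r^{1/2}f}\nl[6/5]{\nabla f}^2$. The bound on $\nl f$ is the usual Sobolev inequality.
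\end{proof}

We call $W\in C^1(\CC^4,\R)$ \emph{$\epsilon$-admissible} if it satisfies (F1) and (F3), satisfies (F2) in the whole of $\CC^4$, and
\begin{equation}\label{eq:adm}
\abs{\nabla W(\phi)}\le\epsilon\abs\phi\ \text{ in }\CC^4,\qquad W(\phi)+\tfrac\epsilon2\abs\phi^2\ \text{ is convex in }\CC^4 .
\end{equation}

\begin{lem}\label{lem:trunc}
Let $F$ satisfy \textup{(F1)--(F3)}. For every $\epsilon>0$ there are $\rho>0$ and an $\epsilon$-admissible function $\tilde F$ such that $\tilde F(\phi)=F(\phi)$ for $\abs\phi\le\rho$. If $F$ satisfies \textup{(F4)}, so does $\tilde F$.
\end{lem}

\begin{proof}
Given $\tau>0$, choose $\rho$ so that in $\abs\phi<4\rho$ condition (F2) holds, $\abs{\nabla F(\phi)}\le\tau\abs\phi$, and $F+\frac\tau2\abs\phi^2$ is convex. There we also have $0\le F\le\frac\tau2\abs\phi^2$. Fix a smooth $\zeta\colon\R\to[0,1]$ with $\zeta=1$ on $(-\infty,2]$, $\zeta=0$ on $[3,\infty)$ and $\abs{\zeta'}\le2$. Set
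\[
\tilde F(\phi)=\zeta(\abs\phi/\rho)F(\phi)+14\tau(\abs\phi-\rho)_+^2 .
\]
The last term is convex. By the Leibniz rule, $\abs{\nabla\tilde F}\le C\tau\abs\phi$, and $D^2\tilde F\ge-C\tau$ in the sense of distributions, with $C$ depending only on $\zeta$. Hence \eqref{eq:adm} holds for $\tau=\epsilon/C$. Next,
\[
\nabla\tilde F\cdot\phi-2\tilde F=\zeta\,(\nabla F\cdot\phi-2F)+\frac{\abs\phi}\rho\zeta'F+28\tau\rho(\abs\phi-\rho)_+ .
\]
The middle term is supported in $2\rho\le\abs\phi\le3\rho$, where it is at least $-27\tau\rho^2$. So the sum is positive for $\abs\phi>\rho$, and (F2) holds everywhere. The other properties are clear.
\end{proof}

\section{Maximization}

In this section and the next, $W$ is $\epsilon$-admissible with
\[
0<\epsilon\le m/4 .
\]
The space $X$ is either $H^{1/2}(\R^3,\CC^4)$ or, if $W$ satisfies (F4), any of the $X_j$. We put $X_\pm=\Lambda_\pm X\subset X$.

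For $\lambda\in(0,1]$ the function $W_\lambda(\phi)=\lambda^{-1}W(\sqrt\lambda\phi)$ is again $\epsilon$-admissible. By (F2),
\begin{equation}\label{eq:mono}
W_\lambda(\phi)\le W(\phi),\quad\text{with strict inequality if $\lambda<1$ and $W(\phi)>0$.}
\end{equation}
Define $I_\lambda\in C^1(X,\R)$ by
\[
I_\lambda(\psi)=\frac12\nh{\Lambda_+\psi}^2-\frac12\nh{\Lambda_-\psi}^2-\int W_\lambda(\psi),
\]
and let $I=I_1$, so that $I(\sqrt\lambda\psi)=\lambda I_\lambda(\psi)$. Set
\[
\Sph=\{w\in X_+:\nl w=1\},\qquad\Ball=\{\eta\in X_-:\nl\eta\le\tfrac12\}.
\]
For $w\in\Sph$ and $\eta\in\Ball$ let
\[
a(\eta)=\sqrt{1-\nl\eta^2},\qquad\psi=a(\eta)w+\eta,\qquad J_\lambda(w,\eta)=I_\lambda(\psi),\qquad J=J_1 .
\]
For $\xi\in X_-$ put $h_\xi=\xi-a(\eta)^{-1}\spl\eta\xi w$. Then $\spl\psi{h_\xi}=0$ and
\begin{equation}\label{eq:dJ}
\partial_\eta J_\lambda(w,\eta)[\xi]=dI_\lambda(\psi)[h_\xi]
=-\spl\eta\xi\nh w^2-\sph\eta\xi-\int\nabla W_\lambda(\psi)\cdot h_\xi .
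\end{equation}

\begin{lem}\label{lem:concave}
If $w\in\Sph$ and $\eta,\eta+\xi\in\Ball$, then
\begin{equation}\label{eq:concave}
J_\lambda(w,\eta+\xi)\le J_\lambda(w,\eta)+\partial_\eta J_\lambda(w,\eta)[\xi]-\tfrac12\nh\xi^2 .
\end{equation}
\end{lem}

\begin{proof}
Let $\psi'=a(\eta+\xi)w+\eta+\xi$. Since $a\ge\sqrt3/2$ on $\Ball$, we have $\abs{a(\eta+\xi)-a(\eta)}\le\nl\xi/\sqrt3$, and so $\nl{\psi'-\psi}^2\le\frac43\nl\xi^2$. Write $\psi'-\psi=h_\xi+sw$ with $s\in\R$. Both $\psi$ and $\psi'$ have unit $L^2$ norm, hence
\[
a(\eta)s=\spl\psi{\psi'-\psi}=-\tfrac12\nl{\psi'-\psi}^2
\]
and $\abs s\le\nl\xi^2$. By \eqref{eq:adm},
\begin{align*}
\int W_\lambda(\psi')-\int W_\lambda(\psi)
&\ge\int\nabla W_\lambda(\psi)\cdot(h_\xi+sw)-\frac\epsilon2\nl{\psi'-\psi}^2\\
&\ge\int\nabla W_\lambda(\psi)\cdot h_\xi-2\epsilon\nl\xi^2 .
\end{align*}
The remaining part of $J_\lambda$ is $\frac12(1-\nl\eta^2)\nh w^2-\frac12\nh\eta^2$. Its increment equals its differential minus $\frac12\nl\xi^2\nh w^2+\frac12\nh\xi^2$. Since $\frac12\nh w^2\ge\frac m2\ge2\epsilon$, the lemma follows.
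\end{proof}

\begin{prop}\label{prop:max}
For each $w\in\Sph$ the function $J(w,\cdot)$ has a unique maximum point $\eta(w)$ in $\Ball$, and $\partial_\eta J(w,\eta(w))=0$. Let
\[
\psi_w=a(\eta(w))w+\eta(w),\qquad\E(w)=I(\psi_w).
\]
Then $\E\in C^1(\Sph)$, $\E(w)\ge\frac12\nh w^2-\frac\epsilon2$, and
\begin{equation}\label{eq:dE}
d\E(w)[v]=a(\eta(w))\,dI(\psi_w)[v]\qquad\text{for }v\in X_+,\ \spl vw=0 .
\end{equation}
\end{prop}

\begin{proof}
The function $J(w,\cdot)$ is continuous and, by Lemma \ref{lem:concave}, strictly concave on the closed convex set $\Ball$. Moreover
\[
J(w,\eta)\le\tfrac12\nh w^2-\tfrac m2\nl\eta^2-\tfrac12\nh\eta^2,\qquad J(w,0)\ge\tfrac12\nh w^2-\tfrac\epsilon2 .
\]
So the maximum point exists, is unique, and satisfies $\nl{\eta(w)}^2\le\frac\epsilon{2m}\le\frac18$. It is interior, hence critical.

The formula $I(a(\eta)w+\eta)$ extends $J$ to a $C^1$ function of $w\in X_+$ and $\eta\in X_-$ with $\nl\eta<1$. Applying \eqref{eq:concave} at $(w',\eta(w))$ with $\xi=\eta(w')-\eta(w)$ gives
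\[
\nh{\eta(w')-\eta(w)}\le2\nh{\partial_\eta J(w',\eta(w))}\to0\qquad\text{as }w'\to w\text{ in }\Sph .
\]
Finally,
\[
J(w',\eta(w))-J(w,\eta(w))\le\E(w')-\E(w)\le J(w',\eta(w'))-J(w,\eta(w')),
\]
and both bounds equal $\partial_wJ(w,\eta(w))[w'-w]+o(\nh{w'-w})$. This proves \eqref{eq:dE}, whose right-hand side is continuous in $w$.
\end{proof}

\section{Minimization on the sphere}

Let $e=\inf_{\Sph}\E$, which is positive by Proposition \ref{prop:max}. Condition (F3) is used only in the next lemma.

\begin{lem}\label{lem:level}
We have $e<\frac m2$.
\end{lem}

\begin{proof}
Choose $u\in X\cap C_c^\infty$ with $u^l=0$ and $\nl u=1$, and let $u_t(x)=t^{3/2}u(tx)$ for small $t>0$. Since $\beta u_t=u_t$,
\[
2m\nl{\Lambda_-u_t}\le\nl{(H-m)u_t}=t\nl{\nabla u},\qquad\nh{u_t}^2\le m+\frac{t^2}{2m}\nl{\nabla u}^2 .
\]
Hence $w_t=\Lambda_+u_t/\nl{\Lambda_+u_t}\in\Sph$ satisfies $\nl{w_t-u_t}\to0$ and $\nh{w_t}^2\le m+Ct^2$.

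Suppose that $e\ge\frac m2$. Then
\begin{equation}\label{eq:t2}
\frac12\nh{\eta(w_t)}^2+\int W(\psi_{w_t})\le\frac12\nh{w_t}^2-\E(w_t)\le Ct^2 .
\end{equation}
In particular $\nl{\psi_{w_t}-u_t}\to0$. So $v_t(y)=t^{-3/2}\psi_{w_t}(y/t)$ tends to $u$ in $L^2$, and almost everywhere along a sequence $t\to0$. By (F3), $t^{-5}W(t^{3/2}v_t(y))\to+\infty$ for almost every $y$ with $u(y)\ne0$. Since $W\ge0$, Fatou's lemma gives
\[
t^{-2}\int W(\psi_{w_t})=\int t^{-5}W(t^{3/2}v_t)\to+\infty,
\]
which contradicts \eqref{eq:t2}.
\end{proof}

For $\omega\in\R$ and $u\in X$ we write $L_\omega(u)=dI(u)-\omega\spl u\cdot\in X^*$. The next lemma plays the role of strict subadditivity.

\begin{lem}\label{lem:lower}
Let $\omega>0$ and $\lambda\in(0,1)$.
\begin{itemize}
\item[(a)] If $u_n$ is bounded in $X$, $\nl{u_n}^2\to\lambda$ and $L_\omega(u_n)\to0$, then $\liminf I(u_n)\ge\lambda e$.
\item[(b)] If $\nl u^2=\lambda$ and $L_\omega(u)=0$, then $I(u)>\lambda e$.
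\end{itemize}
\end{lem}

\begin{proof}
(a) Testing $L_\omega(u_n)$ with $\Lambda_-u_n$ gives
\[
m\nl{\Lambda_-u_n}^2\le\epsilon\nl{u_n}\nl{\Lambda_-u_n}+o(1),
\]
so $\limsup\nl{\Lambda_-u_n}/\nl{u_n}\le\frac14$. Let $\lambda_n=\nl{u_n}^2$. For large $n$ we can write $u_n/\sqrt{\lambda_n}=a(\eta_n)w_n+\eta_n$, where $\eta_n\in\Ball$ and $w_n\in\Sph$ is bounded in $X$. The vectors $h_\xi$ are orthogonal to $u_n$ in $L^2$, so \eqref{eq:dJ} shows that $\delta_n=\nh{\partial_\eta J_{\lambda_n}(w_n,\eta_n)}\to0$. By Lemma \ref{lem:concave} and \eqref{eq:mono},
\begin{equation}\label{eq:chain}
\frac{I(u_n)}{\lambda_n}+\frac{\delta_n^2}2\ge J_{\lambda_n}(w_n,\eta(w_n))
=\E(w_n)+\int(W-W_{\lambda_n})(\psi_{w_n})\ge e .
\end{equation}

(b) Take $u_n=u$, so that $w_n=w$ and $\delta_n=0$. If $I(u)=\lambda e$, then \eqref{eq:chain} and \eqref{eq:mono} give $\E(w)=e$ and $W(\psi_w)=0$ almost everywhere. Since $W\ge0$, also $\nabla W(\psi_w)=0$. Then \eqref{eq:dJ} for $J$, with $\xi=\eta=\eta(w)$, gives $\eta(w)=0$. Therefore $e=\frac12\nh w^2\ge\frac m2$, contrary to Lemma \ref{lem:level}.
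\end{proof}

We also need a splitting property of Brezis--Lieb type \cite{BL}.

\begin{lem}\label{lem:split}
If $u_n\rightharpoonup0$ in $X$ and $\psi\in X$, then
\[
I(\psi+u_n)-I(\psi)-I(u_n)\to0,\qquad L_\omega(\psi+u_n)-L_\omega(\psi)-L_\omega(u_n)\to0\ \text{ in }X^* .
\]
\end{lem}

\begin{proof}
It suffices to consider
\begin{align*}
p_n&=W(\psi+u_n)-W(\psi)-W(u_n),\\
q_n&=\nabla W(\psi+u_n)-\nabla W(\psi)-\nabla W(u_n).
\end{align*}
For any ball $D$ we have $u_n\to0$ in $L^2(D)$. Hence $p_n\to0$ in $L^1(D)$ and $q_n\to0$ in $L^2(D)$. Since $\abs{p_n}\le C(\abs{u_n}+\abs\psi)\abs\psi$, taking $D$ large shows that $p_n\to0$ in $L^1(\R^3)$.

For every $\tau>0$ there is $C_\tau$ such that
\[
\abs{\nabla W(\phi+\varphi)-\nabla W(\phi)}\le\tau(\abs\phi+\abs\phi^2)+C_\tau\abs\varphi\qquad\text{for all }\phi,\varphi\in\CC^4 .
\]
Indeed, this follows from \eqref{eq:adm} if $\abs\varphi\ge\abs\phi$ or if $\abs\phi$ is large. It follows from (F1) if $\abs\varphi\le\abs\phi$ and $\abs\phi$ is small. In the remaining compact region it follows from uniform continuity. Since $L^2$ and $L^{3/2}$ map continuously into $X^*$, we get
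\[
\limsup\nh{q_n}_{X^*}\le C\tau+C'_\tau\nh\psi_{L^2(\R^3\setminus D)} .
\]
Let $D$ increase to $\R^3$, and then let $\tau\to0$.
\end{proof}

\begin{prop}\label{prop:exist}
There are $\omega\in(0,m)$ and $\psi\in X\cap H^1\cap L^\infty$ such that $\nl\psi=1$ and $H\psi-\omega\psi=\nabla W(\psi)$. Moreover, with $C$ depending only on $m$,
\begin{equation}\label{eq:bounds}
\nl{\nabla\psi}^2\le3m\epsilon,\qquad\nl[\infty]\psi\le C\nl[4]\psi .
\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1: an almost critical sequence.} Ekeland's principle gives $w_n\in\Sph$ with $\E(w_n)\to e$ and $d\E(w_n)\to0$. By Proposition \ref{prop:max}, $w_n$ is bounded in $X$. Since $\E(w_n)>0$ we have $\nh{\eta(w_n)}\le\nh{w_n}$, so $\psi_n=\psi_{w_n}$ is bounded too.

Let $a_n=a(\eta(w_n))$ and $\omega_n=a_n^{-1}dI(\psi_n)[w_n]$. The functional $L_{\omega_n}(\psi_n)$ vanishes on $w_n$ and on every $h_\xi$, hence on $\R w_n\oplus X_-$. On the tangent space to $\Sph$ at $w_n$ it equals $a_n^{-1}d\E(w_n)$. Thus $L_{\omega_n}(\psi_n)\to0$ in $X^*$. By \eqref{eq:adm} and (F2),
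\[
\frac m2\le\nh{w_n}^2-\frac\epsilon{a_n}\le\omega_n=dI(\psi_n)[\psi_n]\le2I(\psi_n).
\]
Along a subsequence, $\omega_n\to\omega\in[\frac m2,2e]\subset(0,m)$ and $L_\omega(\psi_n)\to0$.

\emph{Step 2: a nonzero weak limit.} Testing with $\Lambda_+\psi_n-\Lambda_-\psi_n$ gives
\[
m-\omega\le\nl{\nabla W(\psi_n)}+o(1).
\]
For every $\tau>0$ we have $\abs{\nabla W(\phi)}^2\le\tau\abs\phi^2+C_\tau\abs\phi^{8/3}$. Hence $\liminf\nl[8/3]{\psi_n}>0$. Tile $\R^3$ by unit cubes $K$. The H\"older and Sobolev inequalities on each cube give
\[
\nl[8/3]{\psi_n}^{8/3}\le C\nh{\psi_n}^2\sup_K\Bigl(\int_K\abs{\psi_n}^2\Bigr)^{1/3}.
\]
So there are cubes $K_n$ with $\int_{K_n}\abs{\psi_n}^2\ge c>0$.

If $X=X_j$, then $\abs{\psi_n}$ is independent of $\theta$. The cubes $K_n$ then stay at bounded distance from the axis, since otherwise more than $1/c$ rotated copies of $K_n$ would be disjoint. In both cases, after translations which preserve $X$, a subsequence satisfies $\psi_n\rightharpoonup\psi\ne0$. By local compactness $L_\omega(\psi)=0$.

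\emph{Step 3: no mass is lost.} Suppose that $\lambda=\nl\psi^2<1$, and let $u_n=\psi_n-\psi$. Then $\nl{u_n}^2\to1-\lambda$, and $L_\omega(u_n)\to0$ by Lemma \ref{lem:split}. Lemmas \ref{lem:split} and \ref{lem:lower} give the contradiction
\[
e=I(\psi)+\lim I(u_n)>\lambda e+(1-\lambda)e .
\]
Hence $\nl\psi=1$. The element $H\psi-\omega\psi-\nabla W(\psi)$ of $H^{-1/2}$ vanishes on $X$. If $X=X_j$, it is invariant under \eqref{eq:action} by (F4), so by averaging it vanishes on all of $H^{1/2}$.

\emph{Step 4: the estimates.} The equation gives $\abs{H\psi}\le(m+\epsilon)\abs\psi$ pointwise. Hence $\psi\in H^1\subset L^4$ and $\nl{\nabla\psi}^2=\nl{H\psi}^2-m^2\le3m\epsilon$. The convolution kernel of $H^{-1}=H(m^2-\Delta)^{-1}$ is $O(\abs x^{-2})$ at the origin and decays exponentially, so it belongs to $L^{4/3}$. Therefore $\nl[\infty]\psi\le C\nl[4]{H\psi}\le2mC\nl[4]\psi$.
\end{proof}

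\begin{proof}[Proof of Theorem \ref{thm:main}]
(i) Take $\tilde F$ and $\rho$ from Lemma \ref{lem:trunc} with $\epsilon=1$. For $\gamma\le m/4$ apply Proposition \ref{prop:exist} to $W=\gamma\tilde F$, which is $\gamma$-admissible. By \eqref{eq:bounds} and the Gagliardo--Nirenberg inequality,
\[
\nl[\infty]\psi\le C\nl{\nabla\psi}^{3/4}\le C\gamma^{3/8}.
\]
This is less than $\rho$ for $\gamma\le\gamma_1$ if $\gamma_1$ is small, and then $\psi$ solves \eqref{eq:main}. Under (F4) the same argument works in each $X_j$, with the same $\gamma_1$.

(ii) Given $\gamma>0$, take $\tilde F$ and $\rho$ from Lemma \ref{lem:trunc} with $\epsilon=m/(4\gamma)$. Then $W=\gamma\tilde F$ is $\frac m4$-admissible. Let $(\omega_j,\psi_j)$ be given by Proposition \ref{prop:exist} with $X=X_j$, so that $\nl{\nabla\psi_j}\le m$. By \eqref{eq:ansatz},
\[
\bigl(\abs j-\tfrac12\bigr)\frac{\abs{\psi_j}}r\le\frac{\abs{\partial_\theta\psi_j}}r\le\abs{\nabla\psi_j}.
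\]
For $\abs j>\frac12$, \eqref{eq:bounds} and \eqref{eq:lady} with $f=\abs{\psi_j}$ now give
\[
\nl[\infty]{\psi_j}\le C\nl[4]{\psi_j}\le C\bigl(\abs j-\tfrac12\bigr)^{-1/4},
\]
with constants depending only on $m$. For $\abs j$ large this is less than $\rho$, and $\psi_j$ solves \eqref{eq:main}. Finally, $m-\omega_j\le\nl{(H-\omega_j)\psi_j}=\gamma\nl{\nabla F(\psi_j)}\to0$ by (F1).
\end{proof}

\section{The critical and supercritical exponents}

From now on $F$ is given by \eqref{eq:soler} or \eqref{eq:power} with $\alpha\ge\frac{10}3$, and constants depend only on $m$ and $F$. Multiplying $\psi$ by $\gamma^{1/(\alpha-2)}$ turns \eqref{eq:main} into
\begin{equation}\label{eq:free}
H\psi-\omega\psi=\nabla F(\psi),\qquad Q:=\nl\psi^2=\gamma^{2/(\alpha-2)}.
\end{equation}
Parts (i) and (ii) of Theorem \ref{thm:sharp} are thus lower bounds on $Q$.

Let $\psi\in L^2\cap L^\infty$ be a nonzero solution of \eqref{eq:free} with $\omega\in(0,m)$ and $Q\le1$. Then $\psi\in H^1$. Put $\Omega=\{\abs\psi>1\}$ and
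\[
B=\nl{\psi^l}^2\le Q,\qquad h_0=\abs{\nabla F(\psi)}\one_{\R^3\setminus\Omega},\qquad h_1=\abs{\nabla F(\psi)}\one_\Omega .
\]
We use the Riesz potentials $\Rz_1f=\abs x^{-2}*f$ and $\Rz_2f=\abs x^{-1}*f$. For $f\ge0$ and $t>0$,
\begin{gather}
\nl{\Rz_1f}+\nl[6/5]{\nabla\Rz_1f}+\nl[6]{\Rz_2f}\le C\nl[6/5]f,\label{eq:hls}\\
\nl{\min(\Rz_1f,t)}\le Ct^{1/4}\nl[1]f^{3/4},\qquad\nl[6]{\min(\Rz_2f,1)}\le C\nl[1]f^{1/2}.\label{eq:weak}
\end{gather}
The first line is the Hardy--Littlewood--Sobolev inequality together with the boundedness of the Riesz transforms. The second follows by integrating the weak type bounds $\Rz_1\colon L^1\to L^{3/2,\infty}$ and $\Rz_2\colon L^1\to L^{3,\infty}$; see \cite[Chapter V]{St}.

\begin{lem}\label{lem:poh}
We have $B>0$ and
\begin{gather}
\int F(\psi)\le3mB,\label{eq:poh}\\
\abs{\psi^l}\le C\Rz_1(h_0+h_1),\qquad\abs\psi\le C(\Rz_1+\Rz_2)(h_0+h_1).\label{eq:point}
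\end{gather}
\end{lem}

\begin{proof}
Let $A=\int F(\psi)$, $T=\spl\psi{-i\malf\cdot\nabla\psi}$ and $Z=(m-\omega)\nl{\psi^u}^2-(m+\omega)B$. Testing \eqref{eq:free} with $\psi$ gives $T+Z=\alpha A$. Testing with $\chi(x/R)\,x\cdot\nabla\psi$, where $\chi$ is a cut-off function, and letting $R\to\infty$ gives the Pohozaev identity $T+\frac32Z=3A$. Hence
\[
2(\alpha-3)A+(m-\omega)\nl{\psi^u}^2=(m+\omega)B,
\]
which proves $B>0$ and \eqref{eq:poh}.

Let $\kappa=\sqrt{m^2-\omega^2}$ and $Y=e^{-\kappa\abs x}/(4\pi\abs x)$. Then $\psi=(H+\omega)(Y*\nabla F(\psi))$, and the lower row of $H+\omega$ is $(-i\sigma\cdot\nabla,\ \omega-m)$. Since $m-\omega\le\kappa$, the bounds $\abs{\nabla Y}+\kappa Y\le C\abs x^{-2}$ and $Y\le\abs x^{-1}$ give \eqref{eq:point}.
\end{proof}

For \eqref{eq:soler} we have $\nabla F(\psi)=(V_1\beta+V_2\beta')\psi$, with real functions $V_1,V_2$ such that
\[
V:=\abs{V_1}+\abs{V_2}\le CF(\psi)^{1-2/\alpha}.
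\]

\begin{lem}\label{lem:h}
Let $F$ be given by \eqref{eq:power}, or by \eqref{eq:soler} with $\alpha\le4$. If $Q$ is small enough, then
\begin{equation}\label{eq:h}
\nl[1]{h_1}\le CB,\qquad\nl[6/5]{h_0}\le CQ^{1/3}B^{1/2}.
\end{equation}
In the case \eqref{eq:soler} we also have
\begin{equation}\label{eq:V}
\int_\Omega V^2\le CB,\qquad h_1\le2V\abs{\psi^l}\one_\Omega+CF(\psi)^{5/6}.
\end{equation}
\end{lem}

\begin{proof}
For \eqref{eq:power} we have $h_1\le\alpha F(\psi)$, and \eqref{eq:poh} gives $\nl[1]{h_1}\le CB$.

For \eqref{eq:soler}, note that $(\psi,\beta\psi)=\abs\psi^2-2\abs{\psi^l}^2$. So at each point either $\abs\psi\le2\abs{\psi^l}$ or $F(\psi)\ge c\abs\psi^\alpha$. Since $\alpha-1\le\frac56\alpha$, this gives the second inequality in \eqref{eq:V}. It also gives $\abs\psi^2\le C(\abs{\psi^l}^2+F(\psi))$ in $\Omega$. Since $\alpha\le4$, in $\Omega$ we have $V^2\le C(1+F(\psi))\le C(\abs\psi^2+F(\psi))$. By \eqref{eq:poh},
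\[
\nl[1]{h_1}\le\int_\Omega(V^2+\abs\psi^2)\le CB .
\]

In both cases let $g=\min(\abs\psi,1)$. Then $h_0\le Cg^{7/3}$, so $N=\nl[6/5]{h_0}$ is finite. Also $\nl[3]{g^{4/3}}\le Q^{1/3}$ and $\nl[3/2]{g^{4/3}}\le Q^{2/3}$. By \eqref{eq:point},
\[
h_0\le Cg^{4/3}\bigl(\Rz_1h_0+\min(\Rz_1h_1,1)+\Rz_2h_0+\min(\Rz_2h_1,1)\bigr).
\]
H\"older's inequality, \eqref{eq:hls} and \eqref{eq:weak} give
\[
N\le CQ^{1/3}(N+B^{3/4})+CQ^{2/3}(N+B^{1/2}),
\]
and for small $Q$ the terms containing $N$ can be absorbed.
\end{proof}

The function \eqref{eq:soler} does not control $\abs\psi$. We make up for this with a Hardy type inequality, which holds whatever the size of $V$.

\begin{lem}\label{lem:hardy}
If $F$ is given by \eqref{eq:soler} and $\psi$ has angular momentum $j$, then $\abs j\int\abs\psi^2/r\le\omega Q$. In particular
\begin{equation}\label{eq:hardy}
\int_{\{r<2R\}}\abs\psi^2\le4mRQ\qquad\text{for all }R>0 .
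\end{equation}
\end{lem}

\begin{proof}
Let $\alpha_\theta=-\alpha_1\sin\theta+\alpha_2\cos\theta$. For $\varphi\in X_j\cap C_c^\infty$ the function $G(\varphi)=(\alpha_\theta\varphi)\cdot(-i\malf\cdot\nabla\varphi)$ is independent of $\theta$. At $\theta=0$,
\[
\alpha_2(-i\malf\cdot\nabla\varphi)=-\Sigma_3\partial_r\varphi+\Sigma_1\partial_z\varphi+r^{-1}\bigl(j-\tfrac12\Sigma_3\bigr)\varphi,
\]
and therefore
\[
rG(\varphi)=j\abs\varphi^2-\tfrac12\partial_r(r\,\varphi\cdot\Sigma_3\varphi)+\tfrac12\partial_z(r\,\varphi\cdot\Sigma_1\varphi).
\]
Hence $\int_{\R^3}G(\varphi)=j\int_{\R^3}\abs\varphi^2/r$. By density in $X_j\cap H^1$ and Fatou's lemma, $\abs j\int\abs\psi^2/r\le\abs{\int G(\psi)}$. The matrices $\alpha_\theta\beta$ and $\alpha_\theta\beta'$ are skew-Hermitian, so \eqref{eq:free} gives $G(\psi)=\omega\,\psi\cdot\alpha_\theta\psi$. Thus $\abs{G(\psi)}\le\omega\abs\psi^2$, and the lemma follows.
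\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
(i) Let $Q$ be small. For every $t>0$, by \eqref{eq:poh},
\[
B\le\nl{\min(\abs{\psi^l},t)}^2+t^{2-\alpha}\int\abs\psi^\alpha\le\nl{\min(\abs{\psi^l},t)}^2+3mt^{2-\alpha}B .
\]
Fix $t$ with $3mt^{2-\alpha}=\frac12$. Then \eqref{eq:point}, \eqref{eq:hls}, \eqref{eq:weak} and \eqref{eq:h} give
\[
B\le C\bigl(\nl[6/5]{h_0}^2+\nl[1]{h_1}^{3/2}\bigr)\le C(Q^{2/3}+Q^{1/2})B .
\]
Since $B>0$, this is impossible for small $Q$.

\smallskip
(ii) Let $Q$ be small and $f=V\abs{\psi^l}\one_\Omega$. This function is bounded and vanishes outside a set of finite measure. By \eqref{eq:point} and \eqref{eq:V},
\[
\abs{\psi^l}\le C\Rz_1\bigl(h_0+F(\psi)^{5/6}+f\bigr).
\]
Let $R=\ell B$, with $\ell>0$ to be chosen, and $\zeta=\min(1,(r/R-1)_+)$. For all $x,y\in\R^3$,
\[
\zeta(x)\le\zeta(y)+\min(1,\abs{x-y}/R)\,\one_{\{r<2R\}}(y).
\]
Hence $\zeta\abs{\psi^l}\le Cu$, where $u$ is the axially symmetric function
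\[
u=\Rz_1\bigl(h_0+F(\psi)^{5/6}+\zeta f\bigr)+k*(f\one_{\{r<2R\}}),\qquad k(x)=\frac{\min(1,\abs x/R)}{\abs x^2}.
\]
We have $k\in L^2$ and $\nl[6/5]{\nabla k}=CR^{-1/2}$. By \eqref{eq:sob} and \eqref{eq:hls}, the quantity $M=\nl u+\nl[3]{r^{1/2}u}$ is finite and
\[
M\le C\Bigl(\nl[6/5]{h_0}+\nl[1]{F(\psi)}^{5/6}+\nl[6/5]{\zeta f}+R^{-1/2}\nl[1]{f\one_{\{r<2R\}}}\Bigr).
\]
The first two terms are at most $CQ^{1/3}B^{1/2}$, by \eqref{eq:h} and \eqref{eq:poh}. For the other two we use \eqref{eq:V}, \eqref{eq:hardy} and the fact that $\zeta=0$ for $r\le R$:
\begin{gather*}
\nl[6/5]{\zeta f}\le\nl{V\one_\Omega}\nl[3]{\zeta\psi^l}\le CB^{1/2}R^{-1/2}M=C\ell^{-1/2}M,\\
R^{-1/2}\nl[1]{f\one_{\{r<2R\}}}\le CB^{1/2}Q^{1/2}.
\end{gather*}
The constants do not depend on $\ell$. We can therefore fix $\ell$, depending only on $m$ and $F$, so that $M\le CQ^{1/3}B^{1/2}$. Using \eqref{eq:hardy} again,
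\[
B\le\nl{\zeta\psi^l}^2+\int_{\{r<2R\}}\abs\psi^2\le(CQ^{2/3}+4m\ell Q)B,
\]
which is impossible for small $Q$.

\smallskip
(iii) Let $\kappa\in[0,\frac m2]$ and $\omega=\sqrt{m^2-\kappa^2}$. For $\kappa>0$ the function $\psi(x)=\kappa^{2/(\alpha-2)}\Phi(\kappa x)$ solves the equation in \eqref{eq:free} provided that
\[
\Phi=T_\kappa(\Phi):=(-i\kappa\malf\cdot\nabla+m\beta+\omega)(1-\Delta)^{-1}\nabla F(\Phi).
\]
Let $E$ be the real Banach space of continuous functions $\Phi$ with $\sup e^{\abs x/4}\abs{\Phi(x)}<\infty$ which have angular momentum $\frac12$ and satisfy
\[
\Phi(-x)=\beta\Phi(x),\qquad\Phi(x_1,-x_2,x_3)=\beta\overline{\Phi(x)} .
\]
These symmetries commute with $-i\malf\cdot\nabla$ and $\beta$ and preserve $F$, so $T_\kappa$ preserves them. On bounded subsets of $E$ we have $\abs{\nabla F(\Phi)}\le Ce^{-\abs x/2}$. The kernel of $(1-\Delta)^{-1}$ and its gradient are integrable against $e^{\abs x/2}$. By the Arzel\`a--Ascoli theorem, the continuous map $(\kappa,\Phi)\mapsto T_\kappa(\Phi)\in E$ is compact.

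The map $T_0$ takes values in $E^u=\{\Phi\in E:\Phi^l=0\}$. On $E^u$ it is the $C^1$ map $v\mapsto c(1-\Delta)^{-1}\abs v^{\alpha-2}v$ on $\CC^2$-valued functions, for a constant $c>0$. It has the fixed point $\Phi_0=(U,0,0,0)$, where $U$ is the positive radial solution of $-\Delta U+U=cU^{\alpha-1}$. We recall that, for $2<\alpha<6$, this solution exists, is $O(e^{-\abs x})$ and is nondegenerate \cite{Kw,CGNT}. That is, in $L^2(\R^3,\R)$,
\begin{align*}
\ker\bigl(1-\Delta-c(\alpha-1)U^{\alpha-2}\bigr)&=\operatorname{span}\{\partial_1U,\partial_2U,\partial_3U\},\\
\ker\bigl(1-\Delta-cU^{\alpha-2}\bigr)&=\R U .
\end{align*}
So the solutions of the linearized equation for $v$ are the real combinations of $(\partial_kU,0)$, $(iU,0)$, $(0,U)$ and $(0,iU)$. The three symmetries exclude every nonzero combination. Hence $\Phi_0$ is an isolated fixed point of $T_0$ with Leray--Schauder index $\pm1$ in $E^u$. By the reduction property of the degree, the same is true in $E$.

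The continuation theorem \cite{LS} now gives $\kappa_0>0$ and a connected set of solutions $(\kappa,\Phi)$ which meets both $\kappa=0$ and $\kappa=\kappa_0$, with $\Phi$ in a small ball around $\Phi_0$ not containing $0$. On this set the function
\[
Q^{-1}=\kappa^{\frac{3\alpha-10}{\alpha-2}}\nl\Phi^{-2}
\]
is continuous and vanishes exactly where $\kappa=0$. Thus $Q$ takes every sufficiently large value.
\end{proof}

\end{document}
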